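\documentclass[aps,pre,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{Semiclassical trace formulas for interacting identical particles,\\
uniform in the particle number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a periodic orbit trace formula for $N$ bosons or fermions which
remains valid when $N$ grows with the energy and when the particles interact.
The particles move on a closed manifold of dimension $d\ge2$ whose closed
geodesics are nondegenerate. At total energy $k^2$, the formula holds uniformly
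for $N\le k^{1-\epsilon}$ and for smooth pair interactions of strength up to a
small multiple of $k/N$. Its terms are labelled by the orbit families found by
Sakhr and Whelan [arXiv:nlin/0101047] for a fixed number of noninteracting
particles. Without interactions, we show that their amplitudes are correct for
$N=o(\sqrt k)$ and acquire an explicit extra factor when $N$ is of order
$\sqrt k$. With interactions and large $N$, each orbit moves in the complex mean
field of a classical gas at imaginary temperature.
\end{abstract}

\maketitle

\section{Introduction}

A trace formula expresses the oscillations of a quantum density of states
through the periodic orbits of the classical system. For one particle, formulas
of the kind found by Gutzwiller \cite{gutz} and by Balian and Bloch \cite{bb}
have long been theorems \cite{cdv,dg}. For many particles much less is under
control, since the dimension of phase space and the size of the permutation
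group enter every error term.

Weidenm\"uller \cite{weiden} studied the effect of permutation symmetry on the
trace formula. Sakhr and Whelan \cite{sw1,sw2} pointed out that the periodic
orbits of noninteracting particles form continuous families. They found the
leading contribution of every family in which some cycles of a permutation move
on periodic orbits while the others stand still. Their formula is the starting
point of this paper. It is derived for fixed $N$ and without interactions, and
it comes with no error estimate.

Later work has relaxed these restrictions in different regimes. Weak
interactions among a few particles are considered in Sakhr's thesis
\cite{thesis}. The breakup of orbit families is described by Creagh's
perturbation theory \cite{creagh}, and has recently been used for weakly coupled
quantum maps \cite{kfb}. There is also a trace formula for Bethe-integrable gases
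in one dimension \cite{ukr}. For large $N$, Hummel, Urbina and Richter
\cite{hur1,hur2} developed cluster expansions for the smooth density of states.
Leboeuf, Monastra and Rela\~no \cite{lmr} found the shell corrections of a
degenerate ideal Fermi gas. A different trace formula, over periodic mean-field
solutions, describes highly occupied lattice bosons \cite{eur,dm}. A recent
review \cite{review} presents small $\hbar$ and large $N$ as two complementary
limits. We know of no formula for the orbit families of Ref.~\cite{sw2} with
errors uniform in $N$, even in the absence of interactions.

In this paper, we take the two limits together and include interactions. We
prove a trace formula whose remainder, measured against the smooth term, is
smaller than any given power of the wavenumber $k$, uniformly for
$N\le k^{1-\epsilon}$. The exponent $1$ is the natural limit. In two dimensions,
for example, the Pauli principle allows only $O(k)$ noninteracting fermions to
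share the energy $k^2$. The interaction may be strong enough to change each orbit
amplitude by a factor that does not tend to one, and the smooth term by a factor
exponential in $N$. In particular, every fixed smooth pair potential is covered.

The proof combines two known ideas. The first is Colin de Verdi\`ere's use of the
heat trace at complex time \cite{cdv}. The second is the cluster expansion, as
developed for quantum gases \cite{ginibre,pu} and for the canonical ensemble
\cite{pt}. The usual bounds on that expansion take absolute values inside a path
integral. At nearly real time, this loses a factor $k^{d/2}$ for each particle.
We avoid the loss by evaluating every cycle semiclassically before estimating it,
with bounds that are uniform in the number of interactions.

Section \ref{back} fixes the notation and recalls the fixed-$N$ formula. Section
\ref{main} derives the trace formula in the time domain, and section \ref{length}
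converts it into a statement about energy levels. Examples are worked out in
section \ref{examples}. The three technical estimates are proved in the
appendices.

\section{Identical Particles and Orbit Families}\label{back}

\subsection{Quantum density of states}

Let $X$ be a closed connected Riemannian manifold of dimension $d\ge2$ and volume
$\Omega$. We set $\hbar=1$, take the mass to be $1/2$, and write $h=-\Delta$. The
Hamiltonian is
\be
H=\sum_{i=1}^N h_i+g\sum_{i<j}V(q_i,q_j),
\ee
where $g$ is real and $V$ is smooth, real and symmetric. Let $E_j$ be its bosonic
($+$) or fermionic ($-$) levels. For $\re\beta>0$, the Laplace transform of the
density of states is
\be\label{Z}
Z_N(\beta)=\sum_je^{-\beta E_j}
=\frac1{N!}\sum_{\pi\in S_N}(\pm1)^{\pi}\Tr\big(U_\pi e^{-\beta H}\big),
\ee
where $U_\pi$ permutes the particles. Near $\beta=it$, this is the trace of the
propagator at time $t$.

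We label oriented closed geodesics, including repetitions, by $\gamma$. Each has
a length $L_\gamma$, a primitive length $L^0_\gamma$, a stability matrix
$\tilde M_\gamma$ and a Maslov index $\mu_\gamma$. We assume that
$\det(\tilde M_\gamma-I)\ne0$ for every $\gamma$. This holds in negative
curvature and for generic metrics \cite{anosov}. It implies that only finitely
many $\gamma$ have length below any bound.

Throughout, the constants in $O(\cdot)$, and those denoted by $C$, are independent
of $N$, $g$, $\beta$ and $k$. They may depend on $X$, $V$ and the other fixed
parameters.

\subsection{Review of the semiclassical formulation}

The Weyl term and the orbit terms of $\Tr e^{-\beta h}$ are, to leading order,
\be\label{c}
c_0(\beta)=\frac{\Omega}{(4\pi\beta)^{d/2}},\qquad
c_\gamma(\beta)=\frac{L^0_\gamma\,e^{-i\pi\mu_\gamma/2}}
{|\det(\tilde M_\gamma-I)|^{1/2}}\,
\frac{e^{-L_\gamma^2/4\beta}}{(4\pi\beta)^{1/2}} .
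\ee
All powers take their principal values. We also define the fugacity
$z=N/c_0(\beta)$.

A \emph{moving cycle} $a=(\gamma,n)$ consists of $n$ particles equally spaced along
$\gamma$. Each advances to the place of the next, and they are then permuted. A
\emph{family} $\Gamma$ is a finite collection of moving cycles in which $a$ occurs
$\nu_a$ times. The other particles are at rest. We put
\be\label{x}
x_a=\frac{(\pm1)^{n-1}z^n}{n}\,c_\gamma(n\beta),\qquad
x_\Gamma=\prod_a\frac{x_a^{\nu_a}}{\nu_a!},\qquad
n_\Gamma=\sum_a\nu_an,\qquad
L_\Gamma^2=\sum_a\nu_a\frac{L_\gamma^2}{n}.
\ee
Thus $x_\Gamma$ is a multiple of a power of $\beta$ times
$e^{-L_\Gamma^2/4\beta}$. The empty family has $x_\emptyset=1$ and
$L_\emptyset=0$.

At fixed $N$ and $g=0$, the family $\Gamma$ contributes
$c_0^Nx_\Gamma/[(N-n_\Gamma)!\,N^{n_\Gamma}]$ to $Z_N$. Inverting the Laplace
transform by stationary phase gives the density
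\be\label{SW}
\rho^{\rm SW}_\Gamma(E)=
\frac{c_0(\beta_E)^N\,x_\Gamma(\beta_E)}{(N-n_\Gamma)!\,N^{n_\Gamma}}\,
\frac{e^{\beta_EE}}{\sqrt{2\pi\Theta}},\qquad
\beta_E=\frac{iL_\Gamma}{2\sqrt E},\qquad
\Theta=-\frac{4iE^{3/2}}{L_\Gamma},
\ee
plus its complex conjugate. This is the formula of Ref.~\cite{sw2} for free motion,
summed over the permutations that fix the stationary particles. Exchanges among
stationary particles give further terms of relative order $Nz$.

\section{Trace Formula for Many Interacting Particles}\label{main}

\subsection{Amplitudes and statement of the result}

The interaction enters through the dimensionless coupling $v=\beta gN$.
Parametrise each geodesic at constant speed on $\mathbb R/\mathbb Z$. A family with
cycles $(\gamma_j,n_j)$ defines $N$ paths $q_i(s)$, $0\le s\le1$. The particles of
cycle $j$ follow $\gamma_j(\theta_j+(l+s)/n_j)$, with $l=0,\dots,n_j-1$, and the
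remaining paths are constant. Define
\be\label{I}
I_\Gamma(v)=\Big\langle\exp\Big(-\frac vN\sum_{i<i'}\int_0^1
V(q_i(s),q_{i'}(s))\,\dd s\Big)\Big\rangle,\qquad
\Phi^\cl_\Gamma(v)=\frac{N!}{(N-n_\Gamma)!\,N^{n_\Gamma}}\,
\frac{I_\Gamma(v)}{I_\emptyset(v)} .
\ee
The average is uniform over the phases $\theta_j\in[0,1]$ and over the positions of
the stationary particles. If $n_\Gamma>N$, we set $\Phi^\cl_\Gamma=0$.

\begin{theorem}\label{T1}
There is $v_0>0$, depending only on $V$, with the following property. For each
$\epsilon>0$ there is $B\ge1$, and for each integer $M\ge1$ there is then a finite
set $\mathcal G$ of families, such that
\be\label{trace}
Z_N(\beta)=\bar Z_N(\beta)\Big[\sum_{\Gamma\in\mathcal G}
x_\Gamma(\beta)\,\Phi_\Gamma(\beta)+O(t^M)\Big]
\ee
whenever $t>0$ is small enough and
\be\label{range}
N\le t^{-d/2+\epsilon},\qquad tN|g|\le v_0,\qquad
\beta=it+bt^2,\qquad B\log(1/t)\le b\le\log^2(1/t).
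\ee
The set $\mathcal G$ can be chosen to contain any given finite set of families. The
functions $\bar Z_N$ and $\Phi_\Gamma$ are defined by Eqs.~(\ref{Zbar}) and
(\ref{Phi}) below. They are holomorphic in the disc $|\beta-it|\le t/2$, where
$\Phi_\emptyset=1$ and
\be\label{lead}
\Phi_\Gamma=\Phi^\cl_\Gamma(v)+O(t+|z|)=O(1),\qquad
\bar Z_N=\frac{c_0^N}{N!}\,I_\emptyset(v)\,e^{O(N(t+|z|))},\qquad
\log I_\emptyset=O(N|v|).
\ee
\end{theorem}

Here $|z|=O(t^\epsilon)$. The smooth factor $\bar Z_N$ contains only the Weyl series
of the cycles and involves no closed geodesics. It can differ exponentially from
the leading Weyl term $c_0^N/N!$, so it is important that the error in
(\ref{trace}) is measured against $\bar Z_N$ itself. If $b$ is a fixed multiple of
$\log(1/t)$, each $x_\Gamma$ is bounded below by a power of $t$. Any given family
then exceeds the remainder once $M$ is large. The rest of this section proves the
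theorem.

\subsection{A single cycle}

Expanding $V$ in eigenfunctions of $h$, we can write
\be
V(q,q')=\sum_\alpha V_\alpha u_\alpha(q)u'_\alpha(q'),\qquad
\sup|u_\alpha|=\sup|u'_\alpha|=1,\qquad \|V\|:=\sum_\alpha|V_\alpha| .
\ee
Since $V$ is smooth, $\sum_\alpha|V_\alpha|\,\|u_\alpha\|_{C^m}\|u'_\alpha\|_{C^m}$
is finite for every $m$.

We insert the Dyson series of $e^{-\beta H}$ into Eq.~(\ref{Z}). A term consists of a
permutation and a sequence of interaction lines. Each line carries a pair of
particles, a time in $[0,1]$, an index $\alpha$ and the factor $-\beta gV_\alpha$.
The sum over sequences of lines is divided by the factorial of their number.

The trace of such a term is a product over the cycles of the permutation. We start
each cycle at its smallest label and place the time intervals of its particles end
to end. An $n$-cycle then contributes
\be\label{T}
T_n=\Tr\big[e^{-(n-s_r)\beta h}u_r\,e^{-(s_r-s_{r-1})\beta h}\cdots
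u_1\,e^{-s_1\beta h}\big],\qquad 0\le s_1\le\dots\le s_r\le n,
\ee
where the $u_i$ are the functions attached to it. Let
$b\ge1$ and $\sup|u_i|\le1$. H\"older's inequality for Schatten norms gives
\be\label{holder}
|T_n|\le\Tr e^{-nbt^2h}\le Ct^{-d},
\ee
uniformly in $n$ and $r$. In particular, the Dyson series converges absolutely. The
following sharper statement is proved in Appendix \ref{appA}.

\begin{lemma}\label{L1}
Fix $n$ and $M$. There are integers $m,J$ and a finite set of closed geodesics,
which may be taken to contain any given ones, with the following property. Let
$\sup|u_i|\le1$ and $\|u_i\|_{C^m}\le A$ for some fixed $A$, and let
$\beta=it+bt^2$ with $\log(1/t)\le b\le\log^2(1/t)$. Then, uniformly in $r$ and in
the $s_i$,
\be\label{cycle}
T_n=\sum_\gamma c_\gamma(n\beta)\sum_{j=0}^J\beta^j a^\gamma_j(u,s)+O(2^rt^M).
\ee
The sum includes $\gamma=0$. The coefficients $a^\gamma_j$ are independent of
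$\beta$ and are $O(2^r)$. The leading ones are
\be\label{a0}
a^0_0=\frac1\Omega\int_X\prod_iu_i(q)\,\dd q,\qquad
a^\gamma_0=\int_0^1\prod_iu_i\big(\gamma(\theta+s_i/n)\big)\,\dd\theta .
\ee
\end{lemma}

We use the lemma for $n\le n_0$, where $n_0\ge(M+d)/\epsilon$ is fixed, and take a
common $m$. Divide each $u_\alpha$ and $u'_\alpha$ by its norm
$\sup|u|+\delta\|u\|_{C^m}$, and absorb these factors into $V_\alpha$. For
$\delta>0$ small enough, the new coefficients have absolute sum at most $2\|V\|$.
The new functions satisfy the hypothesis of the lemma with $A=1/\delta$. This
normalisation makes $v_0$ independent of $M$.

\subsection{Clusters of cycles}

It is useful to regard the cycle traces as free variables. Let
$\mathsf T=(T_n)_{n\le N}$ be any measurable functions of the insertions $(u_i,s_i)$.
Let $Q_N(\mathsf T)$ be the Dyson series for $N!\,Z_N$ with these functions in
place of the traces (\ref{T}). It is a polynomial in $\mathsf T$.

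The \emph{classical weights} $\mathsf T^\cl$ are $T_1=c_0(\beta)a^0_0$ and $T_n=0$ for
$n>1$. For these, all insertions commute and the series sums to
$Q_N(\mathsf T^\cl)=c_0^NI_\emptyset$. We measure departures from them by the norm
\be\label{norm}
\|\mathsf S\|=\sup\,(K|z|)^n\,2^{-r}\,|S_n(u,s)| .
\ee
The supremum runs over $n$, $r$, the times and the normalised insertions.

\begin{lemma}\label{L2}
There are an absolute constant $K$ and a constant $v_0>0$, depending only on
$\|V\|$, with the following property. For all $N$, all $|v|\le2v_0$ and all
$\|\mathsf S\|\le N$,
\be\label{f}
Q_N(\mathsf T^\cl+\mathsf S)=c_0^N\,e^{f(\mathsf S)},\qquad |f(\mathsf S)|\le N,
\ee
where $f$ is holomorphic in $\mathsf S$ and $v$, and vanishes at $\mathsf S=0$, $v=0$.
\end{lemma}

The proof is in Appendix \ref{appB}. By Cauchy's estimate, the derivative of $f$ has
norm at most $2$ for $\|\mathsf S\|\le N/2$. Therefore,
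\be\label{R}
\mathcal R(\mathsf S,\mathsf S')=
\frac{Q_N(\mathsf T^\cl+\mathsf S+\mathsf S')}{Q_N(\mathsf T^\cl+\mathsf S)}
\quad\text{satisfies}\quad|\mathcal R|\le e^{1/2}
\quad\text{for }\ \|\mathsf S\|\le \frac N4,\ \ \|\mathsf S'\|\le\frac14 .
\ee
The two radii differ by a factor of $N$. The larger ball will hold the corrections
to the stationary particles, and the smaller one the moving cycles.

\subsection{Stationary cycles}

Lemma \ref{L1} splits the true cycle traces as
\be
\mathsf T=\mathsf T^\cl+\mathsf S^0+\sum_ax_a\mathsf Y^a+\mathsf E .
\ee
The part $\mathsf T^\cl+\mathsf S^0$ collects the $\gamma=0$ terms of (\ref{cycle})
for $n\le n_0$. The sum over $a=(\gamma,n)$ is finite. The weight $\mathsf Y^a$
vanishes except on cycles of length $n$, where it equals
$(\pm1)^{n-1}nz^{-n}\sum_j\beta^ja^\gamma_j$. Finally, $\mathsf E$ consists of the
remainders for $n\le n_0$ and the whole traces for $n>n_0$. We have
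\be\label{sizes}
\|\mathsf S^0\|=O\big(N(t+|z|)\big),\qquad
\|\mathsf Y^a\|=O(1),\qquad \|\mathsf E\|=O(t^M).
\ee
Indeed, the $n=1$ part of $\mathsf S^0$ has norm $O(Nt)$, and each $n\ge2$ part has
norm $O(N|z|^{n-1})$. For $n>n_0$, Eq.~(\ref{holder}) bounds the norm by
$Ct^{-d}(K|z|)^{n_0}=O(t^M)$.

The weights $\mathsf S^0$ and $\mathsf Y^a$ are explicit functions of $\beta$. They
are holomorphic, and satisfy (\ref{sizes}), throughout the disc
$|\beta-it|\le t/2$. We define
\be\label{Zbar}
\bar Z_N=\frac1{N!}\,Q_N(\mathsf T^\cl+\mathsf S^0)=\frac{c_0^N}{N!}\,e^{f(\mathsf S^0)} .
\ee
Since $|f(\mathsf S^0)-f(0)|\le2\|\mathsf S^0\|$ and $e^{f(0)}=I_\emptyset$, the second
formula in (\ref{lead}) follows. The third is the Schwarz lemma applied to $f(0)$ as
a function of $v$.

\subsection{Moving cycles}

In the range (\ref{range}), $\re(1/\beta)\ge b/2$, and hence
\be
|x_a|\le C\,t^{\,n\epsilon+BL_\gamma^2/8n-1/2}
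\le C\,t^{\,L_\gamma\sqrt{\epsilon B/2}-1/2}.
\ee
We choose $B=\max\{1,2/(\epsilon L_{\min}^2)\}$, where $L_{\min}$ is the length of the
shortest closed geodesic. Then $\sum_a|x_a|=O(t^{1/2})$. By (\ref{R}), (\ref{sizes})
and Cauchy's estimate,
\be
\frac{Z_N}{\bar Z_N}
=\mathcal R\Big(\mathsf S^0,\sum_ax_a\mathsf Y^a+\mathsf E\Big)
=\mathcal R\Big(\mathsf S^0,\sum_ax_a\mathsf Y^a\Big)+O(t^M).
\ee
Now treat the $x_a$ as independent variables. The last function is bounded on a
polydisc of fixed radius. Its Taylor polynomial of degree $2M$ or higher therefore
approximates it to $O(t^M)$. This proves (\ref{trace}), with
\be\label{Phi}
\Phi_\Gamma=\prod_a\Big(\frac{\partial}{\partial x_a}\Big)^{\nu_a}
\mathcal R\Big(\mathsf S^0,\sum_ax_a\mathsf Y^a\Big)\Big|_{x=0}.
\ee

It remains to find the leading term of $\Phi_\Gamma$. It is a bounded multilinear form
in the $\mathsf Y^a$, and a bounded holomorphic function of $\mathsf S^0$ on a ball of
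radius $N/4$. Replacing $\mathsf S^0$ by zero changes it by
$O(\|\mathsf S^0\|/N)=O(t+|z|)$. Keeping only $j=0$ in each $\mathsf Y^a$ changes it by
$O(t)$.

After these replacements, the derivative in (\ref{Phi}) selects permutations with
marked cycles of lengths $n_j$, all other particles being fixed. There are
$N!/[(N-n_\Gamma)!\prod_jn_j]$ such marked permutations. Their signs cancel the signs
in the $\mathsf Y^a$. By (\ref{a0}), the Dyson series for each sums to
$c_0^{N-n_\Gamma}I_\Gamma\prod_jn_jz^{-n_j}$. Dividing by $c_0^NI_\emptyset$ and using
$zc_0=N$, we obtain $\Phi^\cl_\Gamma$. This completes the proof of Theorem \ref{T1}.

\section{The Length Spectrum}\label{length}

Orbit contributions are usually extracted from a spectrum by a windowed Fourier
transform. To probe a length $\ell>0$ at energies near $k^2$, we use a Gaussian window:
\be\label{W}
\mathcal W(E)=\sum_j\exp\Big(-\frac{(E_j-E)^2}{2\sigma^2}+\beta_*(E-E_j)\Big),
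\qquad\sigma=k^{3/2},\qquad\beta_*=\frac{i\ell}{2k}.
\ee
This is an entire function of $E$. Giving $E$ an imaginary part shifts the time probed
by $-\im E/\sigma^2$ and changes the normalisation.

At fixed $N$, the moving particles carry all the energy. For large $N$, we must also
account for the complex energy of the stationary particles,
\be\label{Ebar}
\bar E=-\frac{\partial\log\bar Z_N}{\partial\beta}(\beta_*)
=\frac{Nd}{2\beta_*}+O\big(Nk(|v|+k^{-1}+|z|)\big).
\ee
The estimate follows from (\ref{lead}) and Cauchy's formula.

\begin{theorem}\label{T2}
Fix $0<\epsilon<1$, $\ell>0$, $M\ge1$ and $\eta_0>0$. Suppose that
\be
N\le k^{1-\epsilon},\qquad N|g|\le v_0k/\ell,\qquad
E=k^2+\bar E+\sigma\eta,\qquad\eta\in\mathbb C,\quad|\eta|\le\eta_0 .
\ee
Let $\bar Z_N$ and $\mathcal G$ be those of Theorem \ref{T1} at sufficiently high
order, and put $\omega=1-4i/\ell$. Then, as $k\to\infty$,
\be\label{peak}
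\mathcal W(E)=\bar Z_N(\beta_*)\,e^{\beta_*E}\Bigg[
\frac{e^{-\eta^2/2\omega}}{\sqrt\omega}
\sum_{\substack{\Gamma\in\mathcal G\\L_\Gamma=\ell}}x_\Gamma(\beta_*)
\Big(\Phi^\cl_\Gamma(\beta_*gN)+O\big(k^{-1/2}+N/k\big)\Big)+O(k^{-M})\Bigg].
\ee
\end{theorem}

The proof is in Appendix \ref{appC}. The theorem says that the length spectrum of the
interacting system has peaks only at the lengths $L_\Gamma$, and it gives their heights,
phases and shapes. Each $|x_\Gamma(\beta_*)|$ is bounded below by a power of $1/k$. The
factor $e^{-\ell^2/4\beta_*}$ in $x_\Gamma$ combines with $e^{\beta_*k^2}$ to give the
usual action phase $e^{ik\ell}$. The displacement $\bar E=O(Nk)$ is always small compared
with $k^2$, but it exceeds the width of the peak when $N\gg\sqrt k$.

The restriction to $N\ll k$ has a simple origin in every dimension. The term with one
moving particle is proportional to $\beta^{-\nu-1}e^{-L^2/4\beta}$, with
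$\nu=[(N-1)d-1]/2$. Its exact inverse Laplace transform is $(2k/L)^\nu J_\nu(kL)$, which
does not oscillate for $kL<\nu$.

\section{Examples}\label{examples}

\subsection{Range of validity of the fixed-$N$ formula}

Let $g=0$ and $N=O(\sqrt k)$. Then $\bar E=Nd/2\beta_*+O(k)=O(\sigma)$, so we may take
$E=k^2$ and $\eta=-\bar E/\sigma$ in Theorem \ref{T2}. We compare the term of a family
having $L_\Gamma=\ell$ and $n_\Gamma\le N$ with the same transform of (\ref{SW}),
integrated over $k^2/2\le E\le2k^2$.

The modulus of $\rho^{\rm SW}_\Gamma$ is proportional to $E^{Nd/4+O(1)}$. For
$\Delta=O(\sigma)$, and with $\Theta$ evaluated at $E=k^2$,
\be
\rho^{\rm SW}_\Gamma(k^2+\Delta)=\rho^{\rm SW}_\Gamma(k^2)
\exp\Big(\beta_*\Delta-\frac{\Delta^2}{2\Theta}+\frac{\bar E\Delta}{\Theta}+o(1)\Big).
\ee
On the whole interval, the modulus changes by a factor of at most $e^{C|\Delta|/\sigma}$,
so dominated convergence applies. Since $\sigma^2+\Theta=\sigma^2\omega$, the Gaussian
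integral gives
\be\label{SWpeak}
\frac{c_0^N}{N!}\,e^{\beta_*k^2}x_\Gamma\Phi^\cl_\Gamma\,
\frac{e^{\bar E^2/2\omega\Theta}}{\sqrt\omega}\,(1+o(1)).
\ee

Next, we expand $f(\mathsf S^0)$ to first order, with error $O(\|\mathsf S^0\|^2/N)$. The
only term that can survive comes from a stationary 2-cycle:
\be
f(\mathsf S^0)=\pm\frac{N(N-1)}2\,\frac{c_0(2\beta_*)}{c_0(\beta_*)^2}
+O\big(N/k+N|z|^2\big).
\ee
The ratio of the term in (\ref{peak}) to (\ref{SWpeak}) is
$\exp(f(\mathsf S^0)-\bar E^2/2\Theta+o(1))$. Inserting the values, we find
\be\label{cross}
\frac{\text{true amplitude}}{\text{fixed-$N$ amplitude}}=
\exp\Big[\frac{iN^2}{8kL_\Gamma}\Big(d^2\pm\frac{4\pi L_\Gamma^2}{\Omega}\,
\delta_{d,2}\Big)\Big](1+o(1)).
\ee
Thus the Sakhr--Whelan amplitude is correct for $N=o(\sqrt k)$. Unless the inner bracket
happens to vanish, it does not extend to $N$ of order $\sqrt k$. In two dimensions, the
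correction distinguishes bosons from fermions even when only one particle moves.

\subsection{Billiards}

For $g=0$, only the case $r=0$ of Lemma \ref{L1} is used. This is just the one-particle
Weyl series and orbit sum. Suppose that a billiard obeys that expansion, with powers
$\beta^{j/2}$ in place of $\beta^j$. We take this one-particle statement as a hypothesis.
Both theorems then follow by the same proofs, with $t^{1/2}$ replacing $t$ in
(\ref{lead}) and (\ref{sizes}), and $k^{-1/2}$ replacing $k^{-1}$ in (\ref{Ebar}).

For a planar Dirichlet billiard of perimeter $\mathcal L$, the boundary term multiplies
$c_0$ by $1-\mathcal L\sqrt{\pi\beta}/2\Omega$. It therefore multiplies (\ref{cross}) by
\be
\exp\Big[-(1+i)\,\frac{N\mathcal L}{4\Omega}\sqrt{\frac{\pi L_\Gamma}{k}}\,\Big].
\ee
The wall damps the peaks at the same scale $N\sim\sqrt k$.

\subsection{Interacting particles and the complex mean field}

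For two particles on the orbits $\gamma_1$ and $\gamma_2$, Eq.~(\ref{I}) reduces to
\be
I_\Gamma=\int_0^1\dd\theta\,\exp\Big(-\beta g\int_0^1
V\big(\gamma_1(\theta+s),\gamma_2(s)\big)\,\dd s\Big).
\ee
This is the modulation factor of a perturbed torus \cite{creagh}.

For large $N$, the main effect is instead that of the stationary particles on the moving
ones. Let $U_v$ solve
\be\label{mf}
U_v(q)=\frac1{\Omega\,\mathcal N_v}\int_XV(q,q')\,e^{-vU_v(q')}\,\dd q',\qquad
\mathcal N_v=\frac1\Omega\int_Xe^{-vU_v(q)}\,\dd q .
\ee
After decreasing $v_0$ if necessary, the contraction principle gives a unique solution
with $\sup|U_v|\le2\sup|V|$ for complex $|v|\le2v_0$. It is holomorphic in $v$. We claim
that, locally uniformly in $|v|<2v_0$,
\be\label{limit}
\lim_{N\to\infty}\Phi^\cl_\Gamma(v)=
\prod_j\Bigg[\frac1{\mathcal N_v}\exp\Big(-v\int_0^1U_v(\gamma_j(\theta))\,\dd\theta\Big)
\Bigg]^{n_j}.
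\ee

To prove this, first take $v$ real. Let $I'$ be the configuration integral of the
$N-n_\Gamma$ stationary particles alone, with pair coupling $v/N$. Let $U$ be the average
of $V(\cdot,q_i)$ over their positions. Interactions among the other $n_\Gamma$ particles
contribute $O(1/N)$ to the exponent. Hence, up to factors $1+O(1/N)$, the ratios
$I_\Gamma/I'$ and $I_\emptyset/I'$ are the Gibbs averages of
\be
\prod_j\exp\Big(-vn_j\int_0^1U(\gamma_j(\theta))\,\dd\theta\Big)
\qquad\text{and}\qquad\Big(\frac1\Omega\int_Xe^{-vU}\,\dd q\Big)^{n_\Gamma}.
\ee
In a classical mean-field gas, the empirical measure concentrates on the minimisers of
the free energy, and these satisfy (\ref{mf}) \cite{ms}. The solution is unique, so
$U\to U_v$ uniformly, in probability. This gives (\ref{limit}) for real $v$. By
(\ref{R}), the functions $\Phi^\cl_\Gamma$ are holomorphic and bounded uniformly in $N$
on the disc. Vitali's theorem extends the limit to complex $v$.

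In Theorem \ref{T2}, $v=i\ell gN/2k$ is imaginary. The field $U_v$ is then in general
complex, so the interaction changes the heights of the peaks as well as their phases.
Some bound on $v$ is necessary. For $V(q,q')=u(q)+u(q')$, the integral $I_\emptyset$ is
the $N$th power of $\Omega^{-1}\int e^{-v(1-1/N)u}\,\dd q$, which can vanish at imaginary
$v$.

\section{Conclusion}

We have proved a trace formula for identical particles that is uniform up to
$N=k^{1-\epsilon}$ and includes smooth interactions of mean-field strength. The orbit
families of the noninteracting few-body problem still label the terms. The stationary
particles, however, act collectively. They shift the energy at which a family is seen,
and they surround it with a complex mean field. For noninteracting particles, these
collective effects set in at $N\sim\sqrt k$.

Several cases are not covered. Our result for billiards assumes the one-particle
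expansion and is restricted to $g=0$. We have not treated confining potentials of
semiclassical strength, point interactions, or the mixed representations of $S_N$. The
endpoint $N\sim k$ is also open. In two dimensions, $z$ is then of order one, so that
cycles of unbounded length would have to be controlled.

\appendix

\section{Semiclassical trace of a cycle}\label{appA}

We prove Lemma \ref{L1}, using $t$ as Planck's constant. Put $P=t^2h$ and
$U(s)=e^{-isP/t}$, so that $e^{-s\beta h}=U(s)e^{-sbP}$. Let $\phi_s$ be the flow of
$|\xi|^2$ on $T^*X$, and fix a quantisation $\Op$ by charts and a partition of unity.

We use three standard results for symbols supported in a fixed compact set. Each holds to
any order in $t$, with a remainder bounded by finitely many derivatives of the data. In
(a) and (b), the remainder is in operator norm.
\begin{itemize}
\item[(a)] $\Op(p)\Op(p')\sim\sum_jt^j\Op(B_j(p,p'))$, where the $B_j$ are bidifferential
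operators and $B_0(p,p')=pp'$ \cite{zworski}.
\item[(b)] For $F\in C_c^\infty$, the operator $F(P)$ has a symbol expansion with leading
term $F(|\xi|^2)$. Its coefficients are linear in the derivatives of $F$ at $|\xi|^2$. For
bounded $s$, the operator $U(-s)\Op(p)U(s)$ has a symbol expansion with leading term
$p\circ\phi_s$ \cite{zworski}.
\item[(c)] Suppose that the fixed point set of $\phi_n$ is clean, with components $F$ of
action $S_F$. Then
\be\label{clean}
\Tr[U(n)\Op(p)]\sim\sum_Ft^{-\dim F/2}e^{iS_F/t}\sum_jt^j\int_FD_{F,j}\,p ,
\ee
where the $D_{F,j}$ are differential operators and $D_{F,0}$ is multiplication by an
invariant density \cite{meinrenken,gs}.
\end{itemize}

In our case, one component is the zero section, on which
$\dd\phi_n(\delta q,\delta\xi)=(\delta q+2n\delta\xi,\delta\xi)$. The others are the lifts
of the closed geodesics to $|\xi|=L_\gamma/2n$, with action $L_\gamma^2/4n$. They are clean
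because the geodesics are nondegenerate and the period varies with the speed. The leading
term of each component is $c_\gamma(int)$ times the average of $p$ over it. For $\gamma=0$,
this is the free propagator on the diagonal. For $\gamma\ne0$, it is Gutzwiller's amplitude
in the time domain.

We shall obtain the bound $C(r+1)^C$ on the coefficients for all $r$, and the bound
$C(r+1)^Ct^M$ on the remainder for $r\le t^{-1/2}$. This is enough. For larger $r$, both
$T_n$ and the explicit terms are at most $C(r+1)^Ct^{-d}=O(2^rt^M)$.

\emph{Removing high energies.} Choose a Schwartz function $\psi$ whose Fourier transform
equals one near zero and is supported in $[-1,1]$. Set
\be
u^\flat=\int\psi(\tau)\,e^{i\tau\sqrt{th}}\,u\,e^{-i\tau\sqrt{th}}\,\dd\tau .
\ee
This operator changes $\sqrt P$ by at most $t^{1/2}$. The iterated commutators of $u$ with
the first-order pseudodifferential operator $\sqrt h$ are bounded by finitely many
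derivatives of $u$. Since all higher moments of $\psi$ vanish, Taylor's formula gives
$\|u-u^\flat\|=O(t^{J'})$ for any fixed $J'$, provided $m$ is large. H\"older's inequality
then allows us to replace every $u_i$ by $u_i^\flat$, at a cost $O(rt^{J'-d})$. The product
of the norms $\|u_i^\flat\|$ stays bounded for $r\le t^{-1/2}$.

Take $R$ large, and take $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi(P)=1$ for
$\sqrt P\le R+1$. We arrange that $\chi(|\xi|^2)$ equals one near every fixed component that
meets its support. Insert $\chi(P)$ next to each of the $r+1$ propagators. The change is a
sum of $r+1$ traces, each containing a factor $1-\chi(P)$. The insertions together change
$\sqrt P$ by at most one, so all intermediate states in such a trace have $\sqrt P\ge R$.
H\"older's inequality bounds it by
\be
C\Tr\big(1_{\sqrt P\ge R}\,e^{-nbP}\big)\le Ct^{-d}e^{-(b-1)R^2}=O(t^{R^2-d}).
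\ee
We choose $R^2\ge M+d$ and then restore the $u_i$. Call the resulting trace $T^\chi_n$.

\emph{Multiplying the symbols.} Let $\delta_0,\dots,\delta_r$ be the time increments in
(\ref{T}), and let $\tilde\chi$ be a cutoff equal to one on the support of $\chi$. Then
\be
T_n^\chi=\Tr\big[U(n)\,G_rA_rG_{r-1}\cdots A_1G_0\big],\qquad
G_i=\chi(P)e^{-\delta_ibP},\quad A_i=U(-s_i)\,u_i\tilde\chi(P)\,U(s_i).
\ee
All factors have norm at most one. By (b), they have symbol expansions whose leading terms
are bounded by one. The derivatives of each coefficient are $O(b^C)$.

Multiply the factors one at a time using (a), discarding terms of order $t^{J'}$. Consider
a derivative of fixed order of a retained coefficient in any partial product. By Leibniz's
rule, it is a sum of at most $C(r+1)^C$ products. In each product, all but a bounded number
of the factors are undifferentiated leading symbols. The derivative is therefore
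$O((r+1)^Cb^C)$. A discarded remainder is afterwards multiplied only by operators of norm at
most one. It follows that
\be
G_rA_r\cdots A_1G_0=\sum_{j<J'}t^j\Op(p_j)+O\big((r+1)^Cb^Ct^{J'}\big).
\ee
Each $p_j$ is $e^{-nb|\xi|^2}$ times a polynomial in $b$, whose coefficients have derivatives
$O((r+1)^C)$. Where $\chi=1$, the leading symbol is
$p_0=e^{-nb|\xi|^2}\prod_iu_i\circ\phi_{s_i}$.

Multiplying on both sides by $\tilde\chi(P)$ converts the error to trace norm at a cost
$O(t^{-d})$. We now apply (\ref{clean}), with $J'$ large. The result is
\be\label{raw}
T_n^\chi=\sum_\gamma c_\gamma(int)\,e^{-bL_\gamma^2/4n}\sum_{j\le J}t^j\,\Pi^\gamma_j(b)
+O\big((r+1)^Ct^M\big),
\ee
where $L_0=0$ and the $\Pi_j^\gamma$ are polynomials with coefficients $O((r+1)^C)$. Define
$a^\gamma_j=i^{-j}\Pi^\gamma_j(0)$. These satisfy the required bounds, and the form of $p_0$
gives (\ref{a0}).

\emph{Dependence on $\beta$.} Fix the insertions. The derivation of (\ref{raw}) for
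$T_n^\chi$ also applies when $b$ is a fixed imaginary number. In that case $\beta=it'$, where
$t'=t+t^2\im b$ is real. Thus $T^\chi_n$ is also a trace with $b=0$ and Planck's constant
$t'$. Its cutoff is slightly different, but this does not affect the expansion, because the
cutoff is locally constant near every fixed component.

Asymptotic expansions with distinct phases are unique. After summing over geodesics of equal
length, the polynomials in (\ref{raw}) must therefore agree, for imaginary $b$, with those
obtained by expanding $\sum_\gamma c_\gamma(n\beta)\sum_j\beta^ja^\gamma_j$ in powers of $t$.
Being polynomials, they agree for all $b$. For real $b\le\log^2(1/t)$, truncating this last
expansion costs $O((r+1)^Ct^{J-d}b^C)$. Taking $J$ large proves (\ref{cycle}).

\section{Convergence of the cluster expansion}\label{appB}

We prove Lemma \ref{L2}. Call two particles connected if they belong to the same cycle or are
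joined by an interaction line, and take the transitive closure. The Dyson series factorises
over the connected components. Hence
\be\label{rec}
Q_j=\sum_{n=1}^j\binom{j-1}{n-1}w_nQ_{j-n},\qquad Q_0=1,\qquad j\le N,
\ee
where $w_n$ is the sum of the connected terms on $n$ labelled particles. Here $g$ and the cycle
weights are held fixed as $j$ varies.

Put $\Lambda=|c_0|$ and $\kappa=1/(K|z|)=\Lambda/KN$, with $K\ge2$. For $\|\mathsf S\|\le N$,
an $n$-cycle with $r$ insertions has weight at most $2\Lambda\kappa^{n-1}2^r$. Each line has
two ends. After summing over $\alpha$ and integrating over its time, a line therefore costs at
most $\lambda=8|\beta g|\,\|V\|$.

Consider a permutation of $n$ particles with $p$ cycles, of lengths $n_1,\dots,n_p$. Every
connected term contains a set of occupied pairs that forms a spanning tree on the cycles. The
sum over the number of lines on a pair is at most $\lambda e^\lambda$ if the pair belongs to the
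tree, and $e^\lambda$ otherwise. By the weighted form of Cayley's formula, the lines contribute
at most
\be
e^{\lambda n^2/2}\sum_{\text{trees}}\ \prod_{\{i,j\}\in\text{tree}}\lambda n_in_j
=e^{\lambda n^2/2}\,\lambda^{p-1}n^{p-2}\prod_in_i .
\ee
The sum of $\prod_in_i$ over permutations with $p$ cycles counts the partitions of the particles
into $p$ ordered lists. It equals $(n!/p!)\binom{n-1}{p-1}$. Using $n^p/p!\le e^n$, we obtain
\be
|w_n|\le e^{\lambda n^2/2}\sum_{p=1}^n(2\Lambda)^p\kappa^{n-p}\lambda^{p-1}n^{p-2}\,
\frac{n!}{p!}\binom{n-1}{p-1}
\le2\Lambda\,(n-1)!\,e^{n+\lambda n^2/2}\,(\kappa+2\Lambda\lambda)^{n-1}.
\ee

Now $\kappa+2\Lambda\lambda=(\Lambda/N)(1/K+2\lambda N)$, and $\lambda N=8|v|\,\|V\|$. If
$\lambda N\le1$, then $e^{\lambda n^2/2}\le e^{n/2}$. A single particle has no interaction lines,
so $|w_1/c_0-1|\le1/K$. We can therefore choose $K$ large and $v_0\|V\|$ small, independently of
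$N$, so that
\be\label{wn}
|w_n|\le(n-1)!\,|w_1|^n\,(10N)^{-(n-1)},\qquad2\le n\le N .
\ee

We finish with an induction on ratios, of the kind used for polymer gases \cite{gk}. We claim
that $|Q_j/(w_1Q_{j-1})-1|\le1/4$ for $1\le j\le N$. This is clear for $j=1$. If it holds below
$j$, then (\ref{rec}) and (\ref{wn}) give
\be
\Big|\frac{Q_j}{w_1Q_{j-1}}-1\Big|\le\sum_{n\ge2}\Big(\frac43\cdot\frac1{10}\Big)^{n-1}
=\frac2{13}<\frac14 .
\ee
Thus $Q_N=c_0^Ne^f$, where
\be
f=N\log\frac{w_1}{c_0}+\sum_{j=1}^N\log\frac{Q_j}{w_1Q_{j-1}}
\ee
and the logarithms take their principal values. This function is holomorphic, and
$|f|\le N[\log2+\log(4/3)]\le N$. It vanishes for $\mathsf S=0$, $v=0$.

\section{Inversion of the Laplace transform}\label{appC}

We prove Theorem \ref{T2}. Put $t_*=\ell/2k$, $\beta=\beta_*+\zeta$ and $y=\im\zeta$. For any
$\beta_0>0$, a Gaussian integral gives
\be\label{inv}
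\mathcal W(E)=\frac{\sigma}{\sqrt{2\pi}}\int_{\re\zeta=\beta_0}
Z_N(\beta)\,e^{\beta E+\sigma^2\zeta^2/2}\,\dd y .
\ee
We use Theorem \ref{T1} with $\epsilon/2$ in place of $\epsilon$ and with an order
$M'\ge M+B\ell^2$. Choose $\beta_0=2Bt_*^2\log k$ and $y_0=k^{-1-\epsilon/4}$. For large $k$, the
conditions (\ref{range}) hold on the part $|y|\le y_0$ of the contour. All sizes below are
relative to $\bar Z_N(\beta_*)e^{\beta_*E}$.

\emph{The tails.} On the whole contour,
\be
|Z_N(\beta)|\le e^{\beta_0|g|N^2\sup|V|}\,(\Tr e^{-\beta_0h})^N\le e^{CN\log k}.
\ee
By (\ref{f}), $1/|\bar Z_N(\beta_*)|$ obeys the same final bound. Since $\im E=O(Nk+\sigma)$, the
integrand is at most
\be
\exp\big(CN\log k+C(Nk+\sigma)|y|-\sigma^2y^2/2\big).
\ee
For $|y|\ge y_0$, this is at most $e^{-\sigma^2y^2/4}$, because $N\le k^{1-\epsilon}$ and
$\sigma^2y_0^2=k^{1-\epsilon/2}$. The tails are thus smaller than any power of $1/k$.

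\emph{The central part.} By (\ref{f}), (\ref{Zbar}) and Cauchy's estimate, the second derivative
of $\log\bar Z_N$ is $O(Nk^2)$ for $|\zeta|\le t_*/4$. Insert (\ref{trace}) into (\ref{inv}). A
family of length $L$ contributes the integrand
$x_\Gamma(\beta_*)\,\alpha(\zeta)\,e^{G_L(\zeta)}$. Here $\alpha$ is $\Phi_\Gamma(\beta)$ times a
fixed power of $\beta/\beta_*$, and is bounded and holomorphic. The definition of $\bar E$ gives
\be\label{G}
G_L(\zeta)=\Big[k^2\Big(1-\frac{L^2}{\ell^2}\Big)+\sigma\eta\Big]\zeta
+\frac{\sigma^2}2\Big(1-\frac{4iL^2}{\ell^3}\Big)\zeta^2
+O\big(Nk^2|\zeta|^2+k^4|\zeta|^3\big).
\ee
Consider the rectangle $|\re\zeta|\le k^{-7/4}$, $|y|\le y_0$, which contains the central part of
the contour. There the error in (\ref{G}) is $o(\sigma^2|\zeta|^2)$, and
$\sigma|\re\zeta|=o(1)$. Consequently,
\be\label{reG}
\re G_L\le k^2\Big(1-\frac{L^2}{\ell^2}\Big)\re\zeta-\frac{\sigma^2y^2}4+C .
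\ee

The remainder in (\ref{trace}) is multiplied by $e^{G_0}$. Its contribution is
$O(k^{-M'}e^{k^2\beta_0})=O(k^{-M})$.

The other terms are holomorphic in the rectangle, so we can move the contour. The horizontal
sides are negligible by (\ref{reG}), and each $x_\Gamma(\beta_*)$ is bounded by a power of $k$.
If $L\ne\ell$, we move to the side $\re\zeta=\pm k^{-7/4}$ on which the first term of (\ref{reG})
is negative. That term is then a negative multiple of $k^{1/4}$, so the contribution is smaller
than any power of $1/k$. This disposes of the smooth term $L=0$ as well.

If $L=\ell$, we move to $\re\zeta=0$ and put $y=s/\sigma$. Cauchy's estimate gives
$\alpha=\Phi_\Gamma(\beta_*)+O(k^{-1/2}|s|)$, while (\ref{G}) becomes
\be
G_\ell=i\eta s-\frac{\omega s^2}2+O\big(Ns^2/k+k^{-1/2}|s|^3\big).
\ee
The bound (\ref{reG}) supplies a Gaussian majorant. The integral is therefore
\be
x_\Gamma(\beta_*)\Big[\frac{e^{-\eta^2/2\omega}}{\sqrt\omega}\,\Phi_\Gamma(\beta_*)
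+O\big(k^{-1/2}+N/k\big)\Big].
\ee
Finally, $|z|=O(N/k)$ for $d\ge2$, so (\ref{lead}) allows us to replace $\Phi_\Gamma$ by
$\Phi_\Gamma^\cl$. This proves (\ref{peak}).

\end{document}
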